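\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bS}{\mathbf S}
\begin{document}

\title{Projector Monte Carlo with Multiscale Stochastic Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stochastic reconfiguration scheme is introduced which adds no bias, and whose statistical error can be bounded rigorously in the presence of the sign problem. It is devised for the frustrated $J_1-J_2$ Heisenberg model with $0\le J_2\le J_1/2$ and rests on reflection positivity. On $N$ sites it gives the partition function and every spin correlation at inverse temperature $\beta$ in a time $\exp O(\sqrt{N\beta}+\beta\ln^2N)$, with no assumption on the phase. Previous guarantees have $\beta\sqrt N$ in the exponent. If the entropy vanishes at least linearly with the temperature, the total ground state energy and the spin gap are obtained to any fixed accuracy in a time $\exp O(\sqrt N\ln^2N)$.
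\end{abstract}
\maketitle

Projector methods such as Green function Monte Carlo are free of approximations, but they are efficient only when the sampled weights are positive. For a frustrated magnet the signal decays exponentially with the product of volume and projection time. The fixed node method restores positivity at the price of a bias \cite{fn}. Sorella's stochastic reconfiguration \cite{sorella} reduces this bias by replacing a signed population with a better one that has the same mixed averages of $p$ operators. He applied it to the spin gap of the $J_1-J_2$ model for $J_2\le J_1/2$. The scheme is exact when $p$ reaches the dimension of the Hilbert space, but I know of no error bound for smaller $p$. The same holds for its refinements \cite{later} and for the variational states that now give the best energies \cite{variational}.

Methods with a guaranteed error are much slower. Exact diagonalization on $N$ sites costs $2^{O(N)}$. A thermal state is approximated to accuracy $\epsilon$ by a tensor network of bond dimension $(N/\epsilon)^{O(\beta)}$ \cite{molnar}, whose exact contraction in two dimensions costs $\exp O(\beta\sqrt N\ln(N/\epsilon))$. Nothing is gained at $\beta\sim\sqrt N$, the scale on which a gapless magnet approaches its ground state. The thermal area law has been improved from $\beta$ to $\beta^{2/3}$ \cite{kaa}, but a construction in time $e^{o(\beta)}$ is listed as open even for chains \cite{chains}. A bound on the density of states makes $\beta=O(\ln N)$ sufficient \cite{hastings,molnar}, but excludes phases with acoustic modes. Recent algorithms for general interaction graphs allow an extensive error in the ground state energy \cite{general}.

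In this letter I give a reconfiguration that preserves \emph{all} averages in expectation, and I bound its fluctuations in the whole range of couplings studied in Ref.~\cite{sorella}. The basic observation is that the fluctuation generated by a block of spins is the partition function of two copies of the block, glued along their boundary. For $J_2\le J_1/2$ this doubled block looks locally like the original lattice, so that only a small finite size correction enters the cost.

Consider spins $1/2$ on an $L\times L$ torus, with $L\ge6$ even, $N=L^2$, $J_1=1$ and $0\le J_2\le1/2$. I call \emph{cells} the $N$ plaquettes, with $c_v=J_2$, and the $2N$ nearest neighbor bonds, with $c_v=1-2J_2$. All $c_v$ lie in $[0,1]$. With $\bS_v=\sum_{x\in v}\bS_x$,
\begin{equation}\label{ham}
H=\frac12\sum_vc_v\bS_v^2=c_0N+\sum_{\{x,y\}}J_{xy}\,\bS_x\cdot\bS_y ,
\end{equation}
where $J_{xy}$ is $1$ for nearest and $J_2$ for next nearest neighbors, and $c_0=3(1-J_2)/2$. Let $E_0=Ne_0$ be the ground state energy, let $Z=\Tr e^{-\beta H}$, and put
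\begin{equation}
P(t)=\frac1N\ln\Tr e^{-tH}=\sigma(t)-te_0 .
\end{equation}
The function $\sigma\ge0$ decreases from $\sigma(0)=\ln2$. An entropy per site at most $2AT$ at all temperatures $T$ gives
\begin{equation}\label{entropy}
\sigma(t)\le A/t .
\end{equation}
Below, $C$ denotes absolute constants, which may change from line to line.

\medskip\noindent\textbf{Theorem.} \emph{Let $\beta\ge1$, $0<\epsilon<1$ and $Q=\bigotimes_xQ_x$ with $Q_x\in SU(2)$. With probability at least $0.97$, the algorithm below returns $\Tr Qe^{-\beta H}$ within $\epsilon Z$, in a time}
\begin{equation}\label{cost}
\exp O\!\left(\Gamma+\beta\ln^2N+\ln N\,\ln\frac1\epsilon\right).
\end{equation}
\emph{Here (a) $\Gamma=\sqrt{N\beta}$ without further assumptions, and (b) $\Gamma=(1+A)\sqrt N\ln N$ if (\ref{entropy}) holds for $0<t\le\beta$.}
\medskip

The choice $Q=1$ gives $Z$. Up to a power of $i$, $Q$ can be any product of Pauli matrices, so correlations at all distances are included. At fixed $\epsilon$ the cost is subexponential whenever $\beta=o(N/\ln^2N)$. At $\beta=L$ the exponent is $O(N^{3/4})$ in case (a) and $O(\sqrt N\ln^2N)$ in case (b), in place of $O(N)$.

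Several tools are borrowed. Reflection positivity and chessboard estimates are classical \cite{rp}. They were applied to frustrated antiferromagnets by Lieb and Schupp, and to their Monte Carlo simulation by Wojtkiewicz \cite{schupp}. Summing signs scale by scale goes back to multilevel blocking \cite{mak}, and unbiased random truncation of a tensor renormalization to Ferris \cite{ferris}. The random map I use is the count sketch \cite{sketch}. It has been used to contract networks with an error controlled by the product of the norms of the tensors \cite{tensorsketch}. The new point is that, for the model (\ref{ham}), the relevant ratios of norms are far smaller than exponential in $\beta L$.

In order to implement the projection stochastically, divide $\beta$ into $n$ steps $\delta=\beta/n$. Give each cell a history $\phi_v=(\phi_{v,1},\dots,\phi_{v,n})$ of independent vectors, uniform in $\{\pm1\}^3$. The weight of site $x$ is
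\begin{equation}\label{site}
t_x=\Tr\Big[Q_x\prod_{k=1}^n\exp\Big(i\sqrt\delta\sum_{v\ni x}\sqrt{c_v}\,\phi_{v,k}\cdot\bS_x\Big)\Big].
\end{equation}
As the trace of an $SU(2)$ matrix it is real, but it takes both signs. I will need the same construction for more general Hamiltonians
\begin{equation}\label{general}
K=\frac12\sum_vc_v\Big(\sum_{x\in v}g_x\bS_x\Big)^2,\qquad 0\le g_x\le1,
\end{equation}
with at most $2N$ spins and $6N$ cells, each of at most eight spins. In that case $\bS_x$ is replaced by $g_x\bS_x$ in (\ref{site}).

Write $Y=\sum_v\sqrt{c_v}\,\phi_{v,1}\cdot\sum_{x\in v}g_x\bS_x$. Then $\langle Y^2\rangle=2K$ and $\|Y\|\le CN$, where brackets denote the average over the random variables. By the symmetry $\phi\to-\phi$ we have $\langle\prod_xt_x\rangle=\Tr QX^n$, with
\[
X=\langle\cos\sqrt\delta\,Y\rangle=1-\delta K+O(\delta^2N^4).
\]
For small $\delta$, therefore, $X=e^{-\delta(K+V)}$ with $V$ Hermitian and $\|V\|\le C\delta N^4$. The Dyson series and H\"older's inequality give
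$\|X^n-e^{-\beta K}\|_1\le(e^{\beta\|V\|}-1)\Tr e^{-\beta K}$. With $n=\lceil C\beta^2N^4/\epsilon\rceil$ we obtain, for all these systems,
\begin{equation}\label{trotter}
\Big|\Big\langle\prod_xt_x\Big\rangle-\Tr Qe^{-\beta K}\Big|\le\frac\epsilon8\Tr e^{-\beta K}.
\end{equation}
In particular $|\langle\prod_xt_x\rangle|\le2\Tr e^{-\beta K}$. The time step will be the only source of bias.

The walkers are histories. For each cell draw $q$ independent ones, labeled by $a_v=1,\dots,q$. The rescaled weight $\tau_x=q^{-3}t_x$ depends on the labels of the eight cells containing $x$. The average over all $q^{3N}$ combinations of walkers is
\begin{equation}
\tilde Z=\sum_{\{a_v\}}\prod_x\tau_x ,
\end{equation}
and $\langle\tilde Z\rangle=\Tr QX^n$. The task is to evaluate this sum.

Bisect each coordinate repeatedly, as evenly as possible. At level $j=2,\dots,\ell$, with $\ell=\lfloor\log_2L\rfloor$, the torus is a grid of $4^j$ rectangular blocks. Their sides have length $w_j=\lfloor L/2^j\rfloor$ or $w_j+1$, and are shorter than $L/2$. There are at most $2N$ blocks in all. A cell is \emph{internal} to a block $B$ if it is contained in $B$, and \emph{cut} if it lies only partly in $B$. Four of the cut cells are corner plaquettes, each shared by four blocks. The others lie along the four sides, and each is shared by two blocks. Define
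\begin{equation}
T_B=\sum_{\text{internal labels}}\ \prod_{x\in B}\tau_x ,
\end{equation}
a tensor in the labels of the cut cells. Norms of tensors are Euclidean.

The number of combinations of labels along a side grows exponentially with its length, so this population must be reduced. A \emph{reconfiguration} sends each combination $i$ to a uniformly random slot $h(i)\in\{1,\dots,m\}$ with a uniformly random sign $s(i)$, all choices being independent. Weights in the same slot are added:
\begin{equation}\label{reconf}
(Rf)_l=\sum_{i:\,h(i)=l}s(i)f_i .
\end{equation}
Take $m\ge q^3$. Every block is stored with four corner labels and four side indices, each side index having at most $m$ values. The algorithm is as follows.
\begin{enumerate}
\item Draw the walkers and compute $T_B$ for the blocks of level $\ell$. A side of such a block has at most three cells, so no reduction is needed.
\item Merge the blocks four at a time into those of the next coarser level, summing over the four inner side indices and the central corner label.
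\item Each new side carries two old side indices and the label of the plaquette between them. Reduce these at most $m^2q$ combinations to $m$ by a fresh reconfiguration, using \emph{the same} one for the two blocks that share the side.
\item Repeat steps 2 and 3 until level 2 is reached. Contract its sixteen blocks exactly, and call the result $\hat Z$.
\end{enumerate}
The running time is $nN(mq)^{O(1)}$. Rounding is harmless: intermediate numbers are at most $2^Nq^{O(N)}$ and $Z\ge e^{-C\beta N}$, so a number of digits polynomial in $N$, $\beta$ and $\ln(mq/\epsilon)$ suffices.

I first show that reconfigurations preserve every mixed average in expectation. This is a standard property of composed sketches \cite{sketch,tensorsketch}.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $R$ be a composition of $k$ independent reconfigurations, each acting on some of the indices of a tensor. Then $Rf\cdot Rf'$ has mean $f\cdot f'$ and variance at most $[(1+2/m)^k-1]\,\|f\|^2\|f'\|^2$.}

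\noindent\emph{Proof.} For $k=1$ put $M_{ij}=\sum_zf_{iz}f'_{jz}$, where $z$ collects the untouched indices. The error is
\[
\sum_{i<j}s(i)s(j)\,\delta_{h(i),h(j)}(M_{ij}+M_{ji}).
\]
Its terms have mean zero and are orthogonal, so its variance is at most $2\|M\|^2/m\le2\|f\|^2\|f'\|^2/m$. Taking $f'=f$ shows that one reconfiguration multiplies the mean of $\|f\|^4$ by at most $1+2/m$. For general $k$ the successive scalar products form a martingale. By Cauchy--Schwarz, its $i$th increment has variance at most $(2/m)(1+2/m)^{i-1}\|f\|^2\|f'\|^2$. Summing over $i$ concludes the proof. $\Box$
\medskip

Next I relate the norm of $T_B$ to a partition function. The \emph{doubled block} consists of two copies of $B$, front and back. Each internal cell appears separately in each copy. Each cut cell $v$ appears once, and contains the sites of $v\cap B$ in both copies. Let $H_B$ be the corresponding Hamiltonian (\ref{general}) with $g=1$, and let $Z_B=\Tr e^{-\beta H_B}$.

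\medskip\noindent\textbf{Lemma 2.} \emph{For $q=\lceil CNe^{6\beta}/\epsilon^2\rceil$ with $C$ large enough,}
\begin{equation}\label{moments}
\langle\|T_B\|^2\rangle\le4q^2Z_B,\qquad \operatorname{Var}\tilde Z\le\epsilon^2Z^2/1600 .
\end{equation}

\noindent\emph{Proof.} Regard the factor $q^{-3}$ in $\tau_x$ as $q^{-1/4}$ for each plaquette and $q^{-1/2}$ for each bond containing $x$. In $T_B$ an internal cell then carries $q^{-1}$, a side cell $q^{-1/2}$, and a corner $q^{-1/4}$. Hence $q^{-2}\|T_B\|^2$ is the average of a product of weights $t_x$ over two copies of $B$. The two copies have equal labels on the cut cells and independent labels on the internal ones.

Let $U$ be the set of internal cells on which the two labels agree. A given $U$ occurs for a fraction at most $q^{-|U|}$ of the assignments. The copies share their histories on $U$ and on the cut cells, and have independent histories elsewhere. The average over histories is therefore the one associated with
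\[
H_B+\sum_{v\in U}c_v\,\bS_v\cdot\bS_v',
\]
where the prime denotes the back copy. Since $\|\bS_v\cdot\bS'_v\|\le6$, Eq.~(\ref{trotter}) bounds it in modulus by $2e^{6\beta|U|}Z_B$. Summing over $U$,
\[
\langle\|T_B\|^2\rangle\le2q^2(1+e^{6\beta}/q)^{3N}Z_B .
\]
For the whole torus there are no cut cells, and the term $U=\emptyset$ is at most $\langle\tilde Z\rangle^2$. Thus $\operatorname{Var}\tilde Z\le2Z^2[(1+e^{6\beta}/q)^{3N}-1]$. Both claims follow. $\Box$
\medskip

It remains to compare $Z_B$ with its bulk value $e^{2|B|P(\beta)}$. A crude estimate allows a factor $e^{O(\beta w)}$ for a block of size $w$, and would only reproduce the exponent $\beta\sqrt N$. The improvement comes from a chessboard estimate \cite{rp} with site dependent weights. For $g$ defined on the torus, let $H[g]$ be the Hamiltonian (\ref{general}) with the cells of (\ref{ham}), so that
\[
H[g]=c_0\sum_xg_x^2+\sum_{\{x,y\}}J_{xy}g_xg_y\,\bS_x\cdot\bS_y .
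\]

\medskip\noindent\textbf{Lemma 3.} \emph{We have $H[g]\ge e_0\sum_xg_x^2$. If $g$ vanishes outside a region $\Lambda$, every state $\rho$ of $\Lambda$, with entropy $\mathcal S(\rho)$, satisfies}
\begin{equation}\label{gibbs}
\mathcal S(\rho)-\beta\Tr\rho H[g]\le\sum_{x\in\Lambda}P(\beta g_x^2).
\end{equation}

\noindent\emph{Proof.} Let $Z[g]=\Tr e^{-\beta H[g]}$ and take $Q=1$. Cut the torus into two halves along two antipodal lines between columns. Fix the histories of the cut cells. Let $F_l$ and $F_r$ be the averages, over the other histories, of the products of the weights in the left and right halves. As $n\to\infty$ we have $\langle F_lF_r\rangle\to Z[g]$. Also $\langle F_l^2\rangle\to Z[g^l]$, where $g^l$ equals $g$ on the left half and its mirror image on the right half, and similarly for $F_r$. The weights are real, so
\begin{equation}\label{rp}
Z[g]^2\le Z[g^l]\,Z[g^r].
\end{equation}

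Regard $g$ as a cyclic string of columns $b_1,\dots,b_L$, and divide $Z[g]$ by $\prod_iZ[b_i,\dots,b_i]^{1/L}$. This ratio also obeys (\ref{rp}). Among the finitely many strings made of the given columns, take a maximizer of the ratio with the longest run of equal entries. If it is not constant, cut it at the end of that run. By (\ref{rp}) both reflected strings are maximizers, and one of them has a longer run, a contradiction. The maximum is therefore $1$. Repeating the argument with rows gives
\[
\ln Z[g]\le\sum_xP(\beta g_x^2).
\]
The limit $\beta\to\infty$ is the first claim. The second follows from the Gibbs variational principle, since each site outside $\Lambda$ contributes $\ln2$ to both sides. $\Box$
\medskip

The doubled block is flat except at its four corners. It can thus be covered by planar patches with smooth weights, as in the localization formula for Schr\"odinger operators \cite{ims}.

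\medskip\noindent\textbf{Lemma 4.} \emph{Let the sides of $B$ lie between $w$ and $2w$, for an integer $w\ge1$, and be shorter than $L/2$. Let $1\le r\le w$ and $0=\theta_0\le\theta_1\le\dots\le\theta_r=\pi/2$, and put $D=\sum_{d=1}^r(\theta_d-\theta_{d-1})^2$. Then $\ln Z_B\le2|B|P(\beta)+\gamma$, with}
\begin{equation}\label{gamma}
\gamma=C\beta\,(wD+\ln2w)+16w\sum_{d=1}^{r-1}\sigma(\beta\sin^2\theta_d).
\end{equation}

\noindent\emph{Proof.} For each side $i=1,\dots,4$, let $B_i$ be the union of $B$ and its mirror image in that side, and identify the image with the back copy. The rectangle $B_i$ fits in the torus without bonds joining its opposite edges. Expanding the squares in $H_B$, one finds the constant $2c_0|B|$, the bonds $J_{xy}$ inside each copy, and, for each $i$, the bonds of $B_i$ that cross side $i$. The only discrepancies are at the corners, and their total norm is at most $C$.

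Let $d_i(x)\ge1$ be the distance of $x\in B$ from side $i$, equal to $1$ on the adjacent row, and let $d(x)=\min_id_i(x)$. Set $\theta_d=\pi/2$ for $d>r$, and define
\[
u_i=\frac{d_i^{-1}}{(\sum_kd_k^{-2})^{1/2}},\qquad
g^0=\sin\theta_{d(x)},\qquad g^i=u_i\cos\theta_{d(x)} .
\]
The vector $\mathbf g=(g^0,\dots,g^4)$ has unit length. Let $H'$ be the sum of six operators of the form $H[g]$: one with weight $g^0$ on the front, one with weight $g^0$ on the back, and one on each $B_i$ with weight $g^i$ on both copies. I claim that
\begin{equation}\label{ims}
\|H_B-H'\|\le C(wD+\ln2w).
\end{equation}

The constant terms agree. A bond $\{x,y\}$ inside one copy loses the fraction
\[
1-\mathbf g(x)\cdot\mathbf g(y)=\tfrac12|\mathbf g(x)-\mathbf g(y)|^2
\le(\theta_{d(x)}-\theta_{d(y)})^2+|u(x)-u(y)|^2
\]
of its strength. Each distance changes by at most one along a bond, and at most $8w$ sites have a given $d(x)$. The first term therefore sums to at most $CwD$.

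For the second term, let $d_i(x)$ be the smallest distance at $x$, and $\lambda(x)$ the second smallest. At both $x$ and $y$, $u$ is obtained by normalizing the vector $(d_i/d_k)_k$, whose length is at least one. Normalization does not increase distances between such vectors. For $k\ne i$,
\[
\left|\frac{d_i(x)}{d_k(x)}-\frac{d_i(y)}{d_k(y)}\right|
\le\frac{d_i(x)+d_k(x)}{d_k(x)d_k(y)}\le\frac2{d_k(y)}\le\frac4{\lambda(x)} .
\]
Let $k_1,k_2\le w$ be the distances of $x$ from the nearest vertical and horizontal sides. The other two distances are at least $w/2$, so $\lambda(x)\ge\max(k_1,k_2)/2$. Hence $\sum_x\lambda(x)^{-2}\le C\ln2w$.

Finally, a bond crossing side $i$, from $x$ to the image of $y$, loses the fraction
\[
1-g^i(x)g^i(y)\le[1-g^i(x)^2]+[1-g^i(y)^2].
\]
Here $d_i=1$, so $1-(g^i)^2\le\theta_1^2+\sum_{k\ne i}d_k^{-2}$. The sum along the side is at most $C(wD+1)$. This proves (\ref{ims}).

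Now let $\rho$ be the Gibbs state of $H_B$, so that $\ln Z_B=\mathcal S(\rho)-\beta\Tr\rho H_B$. Replace $H_B$ by $H'$ using (\ref{ims}), and bound $\mathcal S(\rho)$ by the sum of the entropies of the two copies. Apply (\ref{gibbs}) to the two patches with weight $g^0$, and the operator inequality of Lemma 3 to the other four. Since $|\mathbf g|=1$, the terms proportional to $e_0$ combine:
\[
\ln Z_B\le-2\beta e_0|B|+2\sum_{x\in B}\sigma\big(\beta g^0(x)^2\big)+C\beta(wD+\ln2w).
\]
Sites with $d(x)\ge r$ contribute $\sigma(\beta)$. Subtracting $2|B|P(\beta)$ and using $\sigma\ge0$ gives (\ref{gamma}). $\Box$
\medskip

Two choices of the angles are needed. For case (a) take $r=\min(w,\lceil\sqrt\beta\rceil)$ and $\theta_d=\pi d/2r$. Then $D=\pi^2/4r$, and $\sigma\le\ln2$ gives
\begin{equation}\label{ga}
\gamma\le C(w\sqrt\beta+\beta\ln2w).
\end{equation}
For case (b) take $r=\min(w,\lceil\beta\rceil)$ and $\theta_d=(\pi/2)\sqrt{d/r}$. The local inverse temperature then grows linearly with the distance from the boundary, as in the Bisognano--Wichmann form of a reduced state \cite{bw}. Now $D\le C\ln(2r)/r$ and $\beta w/r\le w+\beta$. Moreover $\beta\sin^2\theta_d\ge\beta d/r\ge d/2$, so that $\sigma(\beta\sin^2\theta_d)\le2A/d$. Thus
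\begin{equation}\label{gb}
\gamma\le C[(1+A)w+\beta]\ln2w .
\end{equation}
Let $\gamma_j$ be the right hand side of (\ref{ga}) or (\ref{gb}) at $w=w_j$. Because $\sum_jw_j\le L$, in both cases
\begin{equation}\label{sum}
\sum_{j=2}^\ell\gamma_j=O(\Gamma+\beta\ln^2N).
\end{equation}

\medskip\noindent\emph{Proof of the Theorem.} For the analysis only, multiply each $\tau_x$ by $e^{-P(\beta)}$. This amounts to measuring $\tilde Z$ and $\hat Z$ in units of $Z$. By Lemmas 2 and 4 and Markov's inequality, with probability at least $0.99$ all blocks of all levels satisfy
\begin{equation}\label{good}
\|T_B\|^2\le\alpha_j,\qquad \alpha_j=800Nq^2e^{\gamma_j}.
\end{equation}
Fix walkers for which (\ref{good}) holds. From now on averages refer to the reconfigurations.

To each side $e$ there corresponds a map $R_e$ from the original labels of its cells to its stored index. This map is a composition of reconfigurations, or the identity at level $\ell$. Summing over the stored index amounts to inserting $R_e^TR_e$ between the original labels. Let $\hat T_B$ be $T_B$ with these insertions on all the sides that have been summed inside $B$. The stored tensor is $\hat T_B$ with the maps $R_e$ applied to its four sides, and the output $\hat Z$ is $\hat T_B$ for the whole torus. Each reconfiguration belongs to exactly one side that is eventually summed. In any merger, therefore, the tensors $\hat T$ of the merged blocks and the maps on the sides between them are mutually independent.

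Say that a random tensor $F$ has type $(\alpha,\eta)$ if
\[
\|\langle F\rangle\|^2\le\alpha,\qquad\langle\|F-\langle F\rangle\|^2\rangle\le\alpha\eta .
\]
Let $F*F'$ denote the product of two tensors with some of their common indices summed and the others retained. By Cauchy--Schwarz, $\|F*F'\|\le\|F\|\|F'\|$. Suppose that $F$ and $F'$ are independent, of types $(\alpha,\eta)$ and $(\alpha',\eta')$, and that $k$ further independent reconfigurations are inserted on the summed indices. The result differs from $\langle F\rangle*\langle F'\rangle$ by four orthogonal terms of mean zero.

One term is the error of the insertion. By Lemma 1, applied at each value of the unsummed indices, its mean square is at most $[(1+2/m)^k-1]\,\alpha\alpha'(1+\eta)(1+\eta')$. The other three come from the fluctuation of $F$, of $F'$, and of both. They contribute at most $\alpha\alpha'(\eta+\eta'+\eta\eta')$. The result thus has mean $\langle F\rangle*\langle F'\rangle$ and type
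\begin{equation}\label{type}
\Big(\alpha\alpha',\ (1+\eta)(1+\eta')(1+2/m)^k-1\Big).
\end{equation}
By induction $\langle\hat T_B\rangle=T_B$. This does not use (\ref{good}), so $\hat Z$ is an unbiased estimator of $\Tr QX^n$ for every $q$ and every $m\ge q^3$.

Let $V_j$ be the largest value of $\langle\|\hat T_B-T_B\|^2\rangle$ at level $j$, so that $V_\ell=0$, and let $V_1$ be the variance of $\hat Z$. Since $\alpha_j\ge1$, the blocks of level $j$ have type $(\alpha_j,V_j)$. A merger involves at most sixteen blocks, which we add one at a time using (\ref{type}). The whole algorithm uses at most $4N$ reconfigurations. With $\kappa=8N/m$ we get
\[
V_{j-1}\le\alpha_j^{16}\big(e^{16V_j+\kappa}-1\big).
\]
As long as $16V_j+\kappa\le1$, this implies $V_{j-1}+\kappa\le33\alpha_j^{16}(V_j+\kappa)$. Choose
\begin{equation}\label{m}
m=\Big\lceil\frac{12800N}{\epsilon^2}\prod_{j=2}^\ell33\alpha_j^{16}\Big\rceil ,
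\end{equation}
which exceeds $q^3$. By induction the condition holds at every level, and $V_1\le\epsilon^2/1600$.

Return to the original units. By Chebyshev's inequality, each of $|\hat Z-\tilde Z|$ and $|\tilde Z-\Tr QX^n|$ exceeds $\epsilon Z/4$ with probability at most $0.01$. Together with (\ref{trotter}) and (\ref{good}), this gives the stated accuracy and probability. Finally $\ln q=O(\beta+\ln(N/\epsilon))$ and $\ell=O(\ln N)$, so Eqs.~(\ref{sum}) and (\ref{m}) give the cost (\ref{cost}). $\Box$
\medskip

I now turn to the spin gap. As in Ref.~\cite{sorella}, it is the difference $E_1-E_0$, where $E_M$ is the lowest energy in the sector $S^z_{tot}=M$. The sector $M=0$ contains a ground state, because it contains a member of every multiplet.

\medskip\noindent\textbf{Corollary.} \emph{Fix $A$ and let $0<\epsilon<1$. If (\ref{entropy}) holds for $0<t\le\beta=C(1+A)\sqrt N/\epsilon$, then $E_0$ and $E_1-E_0$ can be computed within $\epsilon$, with probability at least $0.9$, in a time $\exp O(\epsilon^{-1}\sqrt N\ln^2N)$.}

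\noindent\emph{Proof.} Let $\psi$ be a normalized ground state with $M=0$. Then $\sum_x\|S_x^+\psi\|^2=N/2$, so $\|S_x^+\psi\|^2\ge1/2$ for some $x$. Also
\[
\langle\psi|S_x^-(H-E_0)S_x^+|\psi\rangle=\langle\psi|S_x^-[H,S_x^+]|\psi\rangle\le C .
\]
Hence $E_1-E_0\le C$. For $M=0,1$, let $Z_M(t)$ be the trace of $e^{-tH}$ in sector $M$. The function $Z_M(t)e^{tE_M}$ is nonincreasing and at least one. Comparing $\beta$ with $t=\sqrt N$,
\[
0\le E_M+\frac{\ln Z_M(\beta)}\beta\le\frac{t(E_M-E_0)+N\sigma(t)}\beta\le\frac{(C+A)\sqrt N}\beta\le\frac\epsilon4 .
\]
It is therefore enough to find $Z_M(\beta)$ within a factor of two. With $\vartheta_k=2\pi k/(N+1)$,
\[
Z_M(\beta)=\frac1{N+1}\sum_{k=0}^Ne^{-i\vartheta_kM}\Tr e^{i\vartheta_kS^z_{tot}}e^{-\beta H},
\]
and each trace is of the form covered by the Theorem. Since $\beta\ge\sqrt N$, we have $Z_M/Z\ge e^{-C\beta-N\sigma(\beta)}\ge e^{-(C+A)\beta}$. Apply case (b) with accuracy $e^{-(C+A)\beta}/2$, taking for each trace the median of $O(\ln N)$ runs. The last term in (\ref{cost}) is then $O(\beta\ln N)$, and the claim follows. $\Box$
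\medskip

The hypothesis (\ref{entropy}) requires neither a gap nor a good trial function. It is expected to hold in a N\'eel phase, in a Dirac spin liquid and in a gapped phase, where the entropy vanishes as $T^2$ or faster. This matters because later variational studies find no spin gap up to $J_2/J_1=1/2$ \cite{variational}. I have not proved (\ref{entropy}), so the Corollary and case (b) are conditional on it, while case (a) is unconditional.

The method is narrower than that of Ref.~\cite{sorella}, since it needs the reflection positive form (\ref{ham}). It controls the variance without making the weights positive. The constants in the exponents have not been optimized, no simulation has been performed, and the results do not decide whether the gap survives in the thermodynamic limit. They do show that, for $J_2\le J_1/2$, stochastic reconfiguration can be made unbiased at a subexponential cost, down to temperatures far below $1/L$.

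\end{document}
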